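# The law of tangents and the rigidity of acute triangulations of the plane

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of Wu's theorem that a uniformly acute triangulation of the plane is rigid under Luo's discrete conformal change. The law of tangents shows that the conformal factor is itself a harmonic function, with explicit edge weights. A summation by parts and a length–area estimate finish the proof. The same argument extends the Delaunay rigidity theorem of Dai and Wu to pairs of triangulations neither of which need be Delaunay.

## 1. Introduction

Let $T=(V,E,F)$ be a simplicial triangulation of the plane. An embedding $|T|\to\mathbb C$ is *geodesic* if it maps edges to straight segments, and hence faces to Euclidean triangles. Throughout, $\phi$ is a geodesic homeomorphism onto $\mathbb C$, and $\psi$ is a geodesic embedding that is not assumed to be onto. Write
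$$l_{ij}=|\phi(i)-\phi(j)|,\qquad l'_{ij}=|\psi(i)-\psi(j)|.$$
Following Luo [10], $\phi$ and $\psi$ are *discretely conformal with factor* $u:V\to\mathbb R$ if
$$l'_{ij}=e^{(u_i+u_j)/2}\,l_{ij}\qquad\text{for all }ij\in E.$$

**Theorem 1** (Wu [13]). *Let $\phi$ and $\psi$ be discretely conformal with factor $u$. Suppose that, for some $\epsilon>0$, all angles of both are at most $\pi/2-\epsilon$. Then $u$ is constant, so $l$ and $l'$ differ by a constant scaling.*

### Previous results

Wu, Gu and Sun [14] proved the theorem when $\phi$ is the regular hexagonal triangulation. Luo, Sun and Wu [12] and Dai, Ge and Ma [2] extended that case to Delaunay $\psi$. I know of two routes to the general theorem.

The first is Wu's proof [13], which follows He's work on disk patterns [4]. It bounds $u$ using Euclidean and hyperbolic maximum principles, a discrete Schwarz lemma and moduli of annuli. It then constructs flat deformations by solving ODEs on an exhaustion, passes to a limit, and applies recurrence of an electrical network. With this method Dai and Wu [3] (see also [1]) weakened the hypotheses: it suffices that all angles are bounded below, $\phi$ is uniformly Delaunay, and $\psi$ is Delaunay. Here *Delaunay* means that the two angles opposite each edge sum to at most $\pi$, and *uniformly Delaunay* means that they sum to at most $\pi-\epsilon$.

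The second is due to Luo, Luo and Rao [11], whose work was extended by Zhao [15]. They prove rigidity for any two discretely conformal Delaunay triangulations of the whole plane, with no angle bounds. This gives Theorem 1 once $\psi$ is shown to be onto. Their proof uses convex surfaces in hyperbolic 3-space, the Pogorelov map, the Tabor–Tabor extension theorem, and Pogorelov's rigidity theorem for general convex bodies.

The related linear statement, that bounded cotangent-harmonic functions on a Delaunay triangulation of the plane are constant, is proved in [9].

### What is new

Our proof has three steps. Let $f$ be the piecewise affine map carrying $\phi$ to $\psi$.

1. An exact identity for two triangles shows that $u$ itself is harmonic (§2).
2. If $f$ grows at most linearly along some sequence of radii, a summation by parts shows that $u$ is constant (§3).
3. Either $f$ or $f^{-1}$ has this growth property (§4).

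No a priori bound on $u$ is needed. We use no maximum principle, hyperbolic geometry, deformation or extremal length theory. Beyond trigonometry and calculus, we need only basic plane topology, chiefly that a continuous injection $\mathbb C\to\mathbb C$ is open.

One further paragraph gives a stronger theorem.

**Theorem 2.** *Let $\phi$ and $\psi$ be discretely conformal with factor $u$. Suppose that*

* **(A)** *for some $\epsilon>0$, all angles of both are at least $\epsilon$;*
* **(B)** *for each edge, the four opposite angles, two in $\phi$ and two in $\psi$, sum to at most $2\pi$.*

*Then $u$ is constant.*

This contains the theorem of Dai and Wu. Unlike the result of [11], it needs (A), but it does not require either triangulation to be Delaunay.

I have not found the identity of Lemma 3 in the literature. Its linearization is Luo's cotangent formula [10]. Harmonicity of a finite difference of logarithmic radii has been used for circle packings, for example by Hua and Zhou [7]. Step 2 adapts the Caccioppoli argument behind the $L^p$ Liouville theorems of Yau and Karp [8]; see [5, 6] for graphs. Step 3 is the classical length–area method. All three steps are proved in full below.

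**Standing assumptions.** From now on we assume the hypotheses of Theorem 2. Call an edge *strict* if the inequality in (B) is strict for it. Under the hypotheses of Theorem 1, every angle is at least $2\epsilon$ and every edge is strict, so (A) and (B) hold.

## 2. The conformal factor is harmonic

For $x\in\mathbb R$ and $0<m<\pi$, put
$$G(x,m)=2\arctan\Big(\tanh\frac x4\,\cot m\Big).$$
This function is odd in $x$ and satisfies $G(x,\pi-m)=-G(x,m)$. For $x>0$ it is strictly decreasing in $m$.

Consider a triangle $PXQ$ with angle $2m$ at $X$ and $|XP|/|XQ|=e^{x/2}$. The law of tangents says
$$\tan\frac{\angle Q-\angle P}{2}=\frac{|XP|-|XQ|}{|XP|+|XQ|}\,\cot m,
\qquad\text{that is,}\qquad \angle Q-\angle P=G(x,m).\tag{1}$$

In a face $ijk$, let $\theta_i$ and $\theta_i'$ be the angles at $i$ under $\phi$ and $\psi$. Call $m_i=(\theta_i+\theta_i')/2$ the *mean angle* of the face at $i$.

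**Lemma 3.** *In every face $ijk$,*
$$\theta_i'-\theta_i=G(u_j-u_i,\,m_k)+G(u_k-u_i,\,m_j).$$

*Proof.* Scale the $\psi$-triangle by $e^{-(u_j+u_k)/2}$, so that its side $jk$ has length $l_{jk}$. Place the two triangles on opposite sides of this common side. They form a quadrilateral $PjQk$, where $P$ and $Q$ are the copies of $i$ in the $\phi$-triangle and the $\psi$-triangle. Its angles at $P,j,Q,k$ are $\theta_i,\,2m_j,\,\theta_i',\,2m_k$, and
$$\frac{|kP|}{|kQ|}=e^{(u_j-u_i)/2},\qquad \frac{|jP|}{|jQ|}=e^{(u_k-u_i)/2}.$$

Suppose first that $m_j,m_k<\pi/2$, as always holds for acute triangles. Then the diagonal $PQ$ cuts the quadrilateral into the triangles $PkQ$ and $PjQ$. Apply (1) to both and add.

Otherwise, say $m_k\ge\pi/2$, so that $m_j<\pi/2$. If $m_k=\pi/2$, the quadrilateral is the triangle $PjQ$, and $G(\cdot,m_k)=0$. If $m_k>\pi/2$, it is the triangle $PjQ$ with the triangle $PkQ$ removed, and the latter has angle $2(\pi-m_k)$ at $k$. Subtract the two instances of (1) and use $G(x,\pi-m_k)=-G(x,m_k)$. ∎

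**Lemma 4.** *There are weights $c_{ij}=c_{ji}\in[0,\cot\epsilon]$, positive on strict edges, such that*
$$\sum_{j\sim i}c_{ij}(u_j-u_i)=0\qquad\text{for every }i\in V.\tag{2}$$

*Proof.* Let $m,\tilde m$ be the two mean angles opposite the edge $ij$. If $u_i=u_j$, put $c_{ij}=\cot\epsilon$. Otherwise put
$$c_{ij}=\frac{G(x,m)+G(x,\tilde m)}{x},\qquad x=u_j-u_i .$$
The angles around a vertex sum to $2\pi$ under both $\phi$ and $\psi$. Summing Lemma 3 over the faces at $i$ therefore gives (2).

The quotient is even in $x$, so $c_{ij}=c_{ji}$ and we may take $x>0$. The numerator equals $G(x,m)-G(x,\pi-\tilde m)$. By (B) we have $m\le\pi-\tilde m$, so the numerator is nonnegative, and it is positive on strict edges. Finally, (A) gives $|G(x,m)|\le\frac12|x|\,|\cot m|\le\frac12|x|\cot\epsilon$, and likewise for $\tilde m$. ∎

## 3. Linear growth forces rigidity

Write $z_i=\phi(i)$, $a_i=e^{u_i}$ and $D_r=\{z:|z|<r\}$. Since $\phi$ is a homeomorphism onto $\mathbb C$, each $D_r$ meets only finitely many $\phi$-triangles.

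Let $f:\mathbb C\to\mathbb C$ be affine on each $\phi$-triangle, with $f(z_i)=\psi(i)$. It is continuous and injective, hence open, and its image is $\psi(|T|)$. After translating $\psi$, we may assume $f(0)=0$.

Put $J=|\det Df|$. There is a constant $K=K(\epsilon)$ such that, on any $\phi$-triangle with side $ij$,
$$a_ia_j\le KJ\qquad\text{and}\qquad \|Df\|^2\le KJ.\tag{3}$$
Indeed, by (A) and the law of sines, the area of each triangle is comparable to the square of any of its sides. Hence $J$ is comparable to $(l'_{ij}/l_{ij})^2=a_ia_j$ for each of the three sides. Thus $Df$ stretches two directions, making an angle in $[\epsilon,\pi-\epsilon]$, by factors comparable to $\sqrt J$. This bounds $\|Df\|$.

**Lemma 5.** *Suppose that, for some $\lambda$, we have $f(D_r)\subset D_{\lambda r}$ for arbitrarily large $r$. Then $u_p=u_q$ for every strict edge $pq$.*

*Proof.* Since $a_j-a_i\ge a_i(u_j-u_i)$, equation (2) gives
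$$\sum_{j\sim i}c_{ij}(a_i-a_j)\le0.$$
Let $\eta:V\to\mathbb R$ have finite support. Multiply by $a_i\eta_i^2$, sum over $i$, and use the identity
$$(a_i-a_j)(a_i\eta_i^2-a_j\eta_j^2)=(a_i\eta_i-a_j\eta_j)^2-a_ia_j(\eta_i-\eta_j)^2 .$$
This gives
$$\sum_{ij\in E}c_{ij}(a_i\eta_i-a_j\eta_j)^2\ \le\ W(\eta):=\sum_{ij\in E}c_{ij}\,a_ia_j(\eta_i-\eta_j)^2.\tag{4}$$
As $c_{pq}>0$, it suffices to find such $\eta$ with $\eta_p=\eta_q=1$ and $W(\eta)$ arbitrarily small.

*One cutoff.* Let $\eta^r_i=\min\{1,\max\{0,\,2-|z_i|/r\}\}$. Suppose $\eta^r_i\ne\eta^r_j$ on an edge $ij$. Then one endpoint, say $z_i$, lies in $D_{2r}$, and
$$|\eta_i^r-\eta_j^r|\le s/r,\qquad\text{where } s=\min\{l_{ij},r\}.$$
Let $\tau$ be a $\phi$-triangle containing this edge. Its altitude from $z_i$ is at least $l_{ij}\sin\epsilon$. So $\tau\cap D_{3r}$ contains a sector at $z_i$ of angle $\epsilon$ and radius $s\sin\epsilon$, whose area is a constant multiple of $s^2$. By (3),
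$$a_ia_j(\eta^r_i-\eta^r_j)^2\le\frac{C}{r^2}\int_{\tau\cap D_{3r}}J,$$
where $C=C(\epsilon)$. Sum over these edges. Each triangle is used at most three times, $c_{ij}\le\cot\epsilon$, and $f$ is injective, so
$$W(\eta^r)\le\frac{3C\cot\epsilon}{r^2}\,\operatorname{area}f(D_{3r}).$$
By hypothesis, there is therefore a constant $B$ with $W(\eta^r)\le B$ for arbitrarily large $r$.

*Averaging.* Choose such radii $r_1<r_2<\cdots$ so that $z_p,z_q\in D_{r_1}$, and so that every edge with an endpoint in $D_{2r_n}$ lies in $D_{r_{n+1}}$. On any given edge, at most one of the functions $\eta^{r_n}$ is then nonconstant. Hence $\eta=\frac1N\sum_{n=1}^N\eta^{r_n}$ satisfies
$$W(\eta)=\frac1{N^2}\sum_{n=1}^N W(\eta^{r_n})\le\frac BN .$$
Since $\eta_p=\eta_q=1$, inequality (4) gives $c_{pq}(a_p-a_q)^2\le B/N$. Let $N\to\infty$. ∎

## 4. The map or its inverse grows at most linearly

**Lemma 6.** *Let $\lambda=e^{60K}$. For every $r>0$,*
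$$f(D_r)\subset D_{\lambda r}\qquad\text{or}\qquad D_r\subset f(D_{2r}).$$

*Proof.* Suppose both inclusions fail, and let $r<t<2r$. The bounded open set $f(D_t)$ contains $0$, omits a point of $D_r$, and contains a point outside $D_{\lambda r}$. Its boundary therefore meets both $D_r$ and the complement of $D_{\lambda r}$.

This boundary lies on the piecewise smooth curve $f(\partial D_t)$. So that curve crosses the annulus $A=\{r<|w|<\lambda r\}$, and along the crossing $\int|dw|/|w|\ge\log\lambda$. Put $\rho=\|Df\|/|f|$ on $f^{-1}(A)$ and $\rho=0$ elsewhere. Then
$$\log\lambda\le\int_{|z|=t}\rho\,|dz| .$$
Integrate over $r<t<2r$. By Cauchy–Schwarz, (3) and the change of variables $w=f(z)$,
$$(r\log\lambda)^2\le 3\pi r^2\iint_{\mathbb C}\rho^2\le3\pi r^2K\iint_A\frac{1}{|w|^2}=6\pi^2Kr^2\log\lambda .$$
Thus $\log\lambda\le6\pi^2K<60K$, a contradiction. ∎

## 5. Proofs of the theorems

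One of the two inclusions of Lemma 6 holds for arbitrarily large $r$. If the first does, Lemma 5 applies.

If the second does, then $f$ is onto, so $\psi$ is also a geodesic homeomorphism. Moreover $f^{-1}(D_r)\subset D_{2r}$ for arbitrarily large $r$. Conditions (A) and (B), and the notion of a strict edge, are symmetric in $\phi$ and $\psi$. So Lemma 5 applies with $(\psi,\phi,f^{-1},-u)$ in place of $(\phi,\psi,f,u)$.

In both cases,
$$u_i=u_j\quad\text{on every strict edge }ij.\tag{5}$$

**Proof of Theorem 1.** Every edge is strict and $T$ is connected, so $u$ is constant by (5). ∎

**Proof of Theorem 2.** Call an edge $ij$ *bad* if $u_i\ne u_j$. By (5) and (B), the two mean angles opposite a bad edge sum to $\pi$.

Suppose a face has a bad edge, with opposite mean angle $\alpha$. Since $u$ is not constant on this face, the face has a second bad edge $e$. Let $\beta$ be the mean angle opposite $e$, and let $\gamma$ be the third mean angle. In the other face containing $e$, the mean angle opposite $e$ is
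$$\pi-\beta=\alpha+\gamma\ge\alpha+\epsilon .$$
Repeating this step produces a mean angle larger than $\pi$, which is impossible. So no edge is bad, and $u$ is constant. ∎
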